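\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{empt}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Four}{\mathscr{F}}
\newcommand{\uH}{\underline{H}}
\newcommand{\Ht}{H_{\mathrm{t}}}

\begin{document}

\title{A short proof of the formalism of weights in $p$-adic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
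\maketitle

\begin{abstract}
Abe and Caro proved that, over a finite field, the six operations and the
intermediate extension of arithmetic $\D$-modules respect weights. We give a
short proof of their theorem. Weight filtrations are constructed directly from
the trace formula, and one relative Fourier transform yields both the purity of
intermediate extensions and the stability of mixedness under duality.
\end{abstract}

\tableofcontents

\section*{Introduction}
Two theorems underlie the theory of weights for $\ell$-adic sheaves over a
finite field. Deligne showed that mixed complexes are stable under the six
operations, with the expected bounds \cite{Del80}, and Gabber showed that
intermediate extension preserves purity \cite{BBD}. On the $p$-adic side, Crew
\cite{Cre98} developed weights for isocrystals on curves, and Kedlaya
\cite{Ked06b} bounded the weights of rigid cohomology. The complete formalism
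was obtained by Abe and Caro \cite{AC}, for Berthelot's arithmetic
$\D$-modules. The purpose of this paper is to prove their theorem more simply.
\bigskip

Here is the statement. Let $K$ be a finite extension of $\mathbb{Q}_p$ with
residue field $k$, and fix $\iota\colon\Qbar\cong\mathbb{C}$. Inside
$F\text{-}D^{\mathrm b}_{\mathrm{ovhol}}(X/K)$, let $D_{\mathrm m}$,
$D_{\le w}$ and $D_{\ge w}$ be the subcategories of complexes which are
$\iota$-mixed, $\iota$-mixed of weight $\le w$, and $\iota$-mixed of weight
$\ge w$. Their definitions are recalled in \ref{ACdef}.

\begin{Mthm}[Abe--Caro]
Let $f\colon X\to Y$ be a morphism of realizable varieties over $k$, and let
$w,w'\in\mathbb{R}$.

(i) The functors $f_+$, $f_!$, $f^+$, $f^!$, $\DD$, $\widetilde\otimes$
preserve $D_{\mathrm m}$. Moreover $f_!$ and $f^+$ preserve $D_{\le w}$, while
$f_+$ and $f^!$ preserve $D_{\ge w}$. The functor $\DD$ exchanges $D_{\le w}$
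and $D_{\ge -w}$, and
$D_{\ge w}\mathbin{\widetilde\otimes}D_{\ge w'}\subset D_{\ge w+w'}$.

(ii) If $f$ is an immersion and $\M\in F\text{-}\mathrm{Ovhol}(X/K)$ is
$\iota$-pure of weight $w$, then so is $f_{!+}\M$.
\end{Mthm}

The proof in \cite{AC} first treats curves by Laumon's method \cite{Lau87},
using $\D$-modules on the formal disk, the local analysis of the Fourier
transform, and Crew's results on determinantal weights. Its longest part then
establishes mixedness along the boundary. There, semistable reduction leads to
log-isocrystals, and their extensions by zero are computed from residues,
compatibly with Frobenius. Purity is proved last, by a further induction. Two
observations let us dispense with these constructions.

The first is that an isocrystal whose conjugate trace function comes from
another isocrystal has, generically, a weight filtration (Theorem
\ref{filtration}). The usual proof of such a statement \cite[1.5]{Del80} uses
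monodromy groups and class field theory. It passes from curves to higher
dimension by a Bertini theorem, and Kedlaya \cite[\S1.4]{Ked06b} singled out
the lack of that theorem as an obstacle for isocrystals. (The later results of
\cite{AE} rely on the Langlands correspondence \cite{Abe18}, whose proof uses
the Main Theorem.) We work instead with an exterior power in which one
eigenvalue dominates all the others. The trace formula locates that eigenvalue
in the top cohomology, and linear algebra does the rest, in any dimension.

The second concerns the proof of Gabber's theorem by Fourier transform, which
is due to Kiehl and Weissauer \cite[Ch.~III]{KW} and is followed in
\cite[4.2]{AC}. There the complex is assumed to be mixed, and hyperplane
sections reduce the boundary to finitely many points. We take the Fourier
transform relative to a base over which the boundary is finite. The argument
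then \emph{proves} mixedness together with the bound (Theorem
\ref{extension}), so the boundary needs no separate study.

The other ideas are known. The positivity argument of \S\ref{positivity} is the
method of Rankin and Deligne, in a form close to \cite[1.8.1]{Del80} and to
Katz's persistence of purity \cite{Kat15}. Exterior powers already appear in
\cite[1.5]{Del80}, and recovering a subobject from an exterior power is modeled
on Katz's slope filtration \cite{Kat79}. The use of Plancherel's identity and
of conjugate sheaves in \S\ref{direct} follows \cite[Ch.~I]{KW}. A recent
elementary proof of the $\ell$-adic estimate, suggested by Alp\"oge and
expounded by Zhang \cite{Zha26}, also rests on Plancherel's identity. It uses
the perverse weak Lefschetz theorem, which we do not need.

We assume the weight-free formalism in which the theorem is stated, together
with the trace formula and Poincar\'e duality. These inputs are listed in
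\S\ref{formalism}. Semistable reduction enters only through the construction of
that formalism \cite{CT}, and no result of \cite[\S1.5, \S\S2--4]{AC} is used.
The one result on weights that we quote is Crew's theorem on local monodromy on
a curve. It serves only to show that our filtrations are defined over $K$
rather than over a finite extension.
\bigskip

The paper is arranged as follows. In \S1 we recall the formalism and introduce
a variant of mixedness defined by ordinary pull-backs. In \S2 we construct
weight filtrations. In \S3 we treat $f_!$. In \S4 we prove the extension
theorem and deduce the Main Theorem.

\subsection*{Notation and convention}
We put $q=\#k$ and write $k_n$ for the extension of $k$ of degree $n$.
Frobenius structures are relative to the $q$-th power map and are $K$-linear.
Varieties are realizable, that is, they admit an immersion into a proper smooth
formal scheme over the integers of $K$. We give them their reduced structure. A
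\emph{point} of $X$ is an element of some $X(k_n)$. A \emph{stratification} is
a finite ordered partition into smooth subvarieties, each open in the
complement of the preceding ones.

A \emph{complex} is an object of
$D(X):=F\text{-}D^{\mathrm b}_{\mathrm{ovhol}}(X/K)$. A \emph{module} is an
object of its heart $F\text{-}\mathrm{Ovhol}(X/K)$. An \emph{isocrystal} is an
overconvergent $F$-isocrystal on a smooth variety, and it is \emph{constant} if
it comes from $\mathrm{Spec}\,k$. For an immersion $u\colon S\to X$ we put
$\M|_S:=u^+\M$.

\section{Preliminaries on overholonomic complexes}

\subsection{Six functors and isocrystals}\label{formalism}
This subsection lists the foundational facts that we use. None of them involves
weights.

\begin{empt}\label{six}
The categories $D(X)$ carry functors $f_!$, $f^+$, $\otimes$, $\DD$, with
$\DD^2\cong\mathrm{id}$. One has $f_+=\DD f_!\DD$, $f^!=\DD f^+\DD$ and
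$\M\mathbin{\widetilde\otimes}\N=\DD(\DD\M\otimes\DD\N)$. The functors $f_!$
and $f^+$ are compatible with composition and are left adjoint to $f^!$ and
$f_+$. The functor $f^+$ is monoidal. Base change and the projection formula
hold for $f_!$, and hence so does the K\"unneth formula. There is a morphism
$f_!\to f_+$, invertible when $f$ is proper. For a closed immersion $i$ with
open complement $j$, there is a localization triangle
\[
 j_!j^+\M\to\M\to i_!i^+\M\xrightarrow{+1}.
\]
See \cite{CT} and the summary in \cite[1.1.3, 1.1.4]{Abe18}. All of this is
compatible with Frobenius. A triangle of $D(X)$ is called distinguished if it is
so after forgetting Frobenius; we shall never need to form a cone.

A \emph{scalar extension} replaces $K$ by a finite extension $K'\subset\Qbar$,
with residue field $k_m$ say, $X$ by $X\otimes k_m$, and Frobenius by its $m$-th
power. It commutes with the functors above and with the t-structure below
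(cf.\ \cite{Ber02}, \cite[\S1.4]{Abe18}).

A point $x\in X(k_n)$ becomes rational after the unramified scalar extension of
degree $n$. Ordinary pull-back then defines the \emph{stalk} $\M_x$. Its
cohomology spaces are finite dimensional and carry a linear Frobenius $F_x$. We
write $H^i_c(X,\M)$ for the cohomology of $a_!\M$, where $a$ is the structural
morphism. A \emph{sheaf} is a complex whose stalks are concentrated in degree
$0$. Its trace function is $t_\M(x):=\iota\,\mathrm{Tr}(F_x,\M_x)$.
\end{empt}

\begin{empt}\label{isoc}
Let $X$ be smooth of pure dimension $d$. We identify an isocrystal $\E$ with the
complex $\mathrm{sp}_+(\E)(-d)[-d]$. This embedding is exact and fully faithful.
Under it, $f^+$ and $\otimes$ are the usual operations on isocrystals, and
$\DD\E=\E^\vee(d)[2d]$ (\cite{CT}, \cite{Car15}, \cite[3.12, 5.6]{Abe14}). Thus
$\E$ is a sheaf whose stalks are its fibers, and $\E[d]$ is a module. The
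characteristic polynomial of $F_x$ on $\E_x$ has coefficients in $K$. The
functor $\E\mapsto\E_x$ is exact, and it is faithful if $X$ is connected.

A complex $\M$ on $X$ is \emph{smooth} if each of its cohomology modules has the
form $\E[d]$. We then write $\uH^i(\M)$ for the isocrystal which occurs in
degree $i+d$; its fibers are the $H^i(\M_x)$. Every complex on a variety is
smooth on some dense smooth open subset \cite{Car06,Car07}. Hence finitely many
complexes are always smooth on the strata of a common stratification. In
particular, a complex with zero stalks is zero.
\end{empt}

\begin{empt}\label{coh}
Let $\E$ be an isocrystal on a non-empty affine open $U\subset\A^d$. Then
$H^i_c(U,\E)$ is rigid cohomology with compact support, compatibly with
Frobenius \cite{Abe14}. Poincar\'e duality \cite{Ked06a} and the trace formula
\cite[6.3]{ELS} give the following.
\begin{itemize}
\item[(a)] $H^i_c(U,\E)=0$ unless $d\le i\le 2d$.
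\item[(b)] $H^{2d}_c(U,\E)(d)$ is dual to the space of horizontal sections of
 $\E^\vee$. It is therefore the largest constant quotient of $\E$, and in
 particular a quotient of every fiber.
\item[(c)] $\sum_{x\in U(k_n)}t_\E(x)=
 \sum_i(-1)^i\iota\,\mathrm{Tr}(F^n,H^i_c(U,\E))$.
\end{itemize}
By localization, (c) also holds for any sheaf on an open subset of $\A^1$.
\end{empt}

\begin{empt}\label{tstr}
We denote the t-structure by $(D^{\le0},D^{\ge0})$ and its cohomology functors
by $\Ht^i$. It is given by the usual cohomology sheaves on a smooth formal
scheme in which $X$ is closed \cite[1.2]{AC}. We need four of its properties
(cf.\ \cite[1.3]{AC}).
\begin{itemize}
\item[(a)] Restriction to an open subset and direct image by a closed immersion
 are t-exact, by construction. By adjunction, $u^+$ and $u_!$ are right t-exact
 for every immersion $u$.
\item[(b)] $\DD$ exchanges $D^{\le0}$ and $D^{\ge0}$ \cite{Vir00}.
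\item[(c)] If $f$ is affine, then $f_!$ is left t-exact. This is Artin
 vanishing; its dual form comes from the acyclicity theorem
 \cite[5.4.1]{NH97}.
\item[(d)] Tensoring with an isocrystal on $\A^N$ is t-exact. Indeed, up to
 duality it is the tensor product over $\mathcal O$ with a locally free module.
\end{itemize}
For an immersion $u$ and a module $\M$, the intermediate extension $u_{!+}\M$ is
the image of $\Ht^0u_!\M\to\Ht^0u_+\M$.
\end{empt}

\subsection{Mixed complexes}
Mixedness is defined in \cite{AC} by extraordinary restriction to strata. We
shall work with ordinary restriction, and prove in \S\ref{last} that the two
notions agree.

\begin{dfn}
The \emph{weight} of an eigenvalue $\alpha$ of $F_x$, for $x\in X(k_n)$, is the
real number $w$ such that $|\iota\alpha|=q^{nw/2}$. An isocrystal is
\emph{$\iota$-pure of weight $w$} if all its eigenvalues at all points have
weight $w$. It is \emph{$\iota$-mixed} if it is a successive extension of
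$\iota$-pure isocrystals.

Let $K_0$ be the field $K$ of the Main Theorem; it stays fixed when we extend
scalars. We call $\alpha$ \emph{balanced} if $|\iota\tau\alpha|$ is independent
of $\tau\in\mathrm{Gal}(\Qbar/K_0)$. An isocrystal is \emph{pure} if it is
$\iota$-pure and all its eigenvalues are balanced. It is \emph{mixed} if it is a
successive extension of pure isocrystals.
\end{dfn}

Over $K_0$ the eigenvalues at a point are permuted by Galois conjugation, so
``pure'' and ``mixed'' mean the same as ``$\iota$-pure'' and ``$\iota$-mixed''.
The reason for the distinction is the next lemma.

\begin{lem}\label{descent}
An isocrystal which becomes mixed after a scalar extension is mixed.
\end{lem}
\begin{proof}
We may suppose that the isocrystal $(\E,\Phi)$ is irreducible. Let $K'/K$ be the
extension and $m$ its residue degree. Restriction of scalars from $K'$ to $K$ is
an exact functor to isocrystals with a $q^m$-Frobenius structure. It replaces
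eigenvalues by their conjugates over $K$, so it preserves purity. It takes the
scalar extension of $\E$ to a sum of copies of $(\E,\Phi^m)$. Hence
$(\E,\Phi^m)$ has a non-zero pure subobject. The sum of its $m$ translates under
$\Phi$ is pure and stable under $\Phi$, so it equals $\E$.
\end{proof}

\begin{dfn}
Let $W_{\le w}(X)$ be the class of complexes $\M$ for which there is a
stratification such that, for every stratum $S$, the complex $\M|_S$ is smooth
and each $\uH^i(\M|_S)$ is mixed with weights $\le w+i$. We put
$W(X):=\bigcup_wW_{\le w}(X)$.
\end{dfn}

\begin{lem}\label{formal}
(i) $W_{\le w}$ is stable under extensions, under $f^+$, and under $u_!$ for an
immersion $u$. Moreover $W_{\le w}\otimes W_{\le w'}\subset W_{\le w+w'}$.

(ii) Every object of $W_{\le w}(X)$ is a successive extension of complexes
$u_!\E[-i]$. Here $u\colon S\to X$ is an immersion, $S$ is smooth, connected and
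affine, and $\E$ is a pure isocrystal of weight $\le w+i$.

(iii) Membership in $W_{\le w}$ can be checked on the strata of a
stratification, on an open covering, or after a scalar extension.

(iv) If $\M\to\N$ is surjective on the cohomology of all stalks and
$\M\in W_{\le w}$, then $\N\in W_{\le w}$.
\end{lem}
\begin{proof}
Choose stratifications on which all the complexes concerned are smooth. Mixed
isocrystals are stable under pull-back, tensor product, subquotient and
extension, and exactness can be tested on fibers. This gives (i), (iv) and the
first two cases of (iii). Any stratification of $X\otimes k_m$ is refined by the
connected components of a stratification coming from $X$, so the last case
follows from Lemma \ref{descent}. The localization and truncation triangles give
(ii).
\end{proof}

\begin{empt}\label{ACdef}
We recall the definition \cite[2.2.2]{AC}, in which $K=K_0$. A complex $\M$ lies
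in $D_{\mathrm m}$ if there is a stratification such that, for each stratum
$u\colon S\to X$, the complex $u^!\M$ is smooth with $\iota$-mixed cohomology.
Such an $\M$ lies in $D_{\le w}$ (resp.\ $D_{\ge w}$) if, for all closed points
$x$ and all $i$, the $i$-th cohomology of $i_x^+\M$ (resp.\ $i_x^!\M$) is
$\iota$-mixed with weights $\le w+i$ (resp.\ $\ge w+i$). Since
$u^!=\DD u^+\DD$, and the dual of a mixed isocrystal is mixed, we have
\[
 D_{\mathrm m}=\DD(W),\qquad D_{\ge w}=\DD(W_{\le-w}),\qquad
 D_{\le w}\cap W=D_{\mathrm m}\cap W_{\le w}.
\]
\end{empt}

\subsection{Fourier transform}
We need only the definition of the transform and the inversion formula, whose
standard proof (cf.\ \cite[1.2.2]{Lau87}) we recall.

\begin{empt}\label{dwork}
Suppose that $K$ contains a root of $\pi^{p-1}=-p$, and let $\cL$ be Dwork's
isocrystal on $\A^1$ \cite{Ber84}. It has rank one. Its trace function on $k_n$
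is a non-trivial additive character $\psi_n$, so $\cL$ is pure of weight $0$.
Write $\cL(h)$ for its pull-back by a function $h$. Then $\cL(0)$ is trivial and
$\cL(h+h')\cong\cL(h)\otimes\cL(h')$. Finally $H^*_c(\A^1,\cL)=0$, whereas the
trivial isocrystal on $\A^1$ has cohomology with compact support $K(-1)[-2]$.

Let $p_1,p_2\colon\A^e\times\A^N\times\A^N\to\A^e\times\A^N$ send $(s,x,y)$ to
$(s,x)$ and to $(s,y)$. For a complex $\M$ on $\A^e\times\A^N$, put
\[
 \Four^{\pm}\M:=p_{2!}\bigl(p_1^+\M\otimes\cL(\pm x\cdot y)\bigr).
\]
By base change, the stalk of $\Four^\pm\M$ at $(s,y)$ has cohomology
$H^*_c\bigl(\A^N,\M|_{s\times\A^N}\otimes\cL(\pm x\cdot y)\bigr)$.
\end{empt}

\begin{lem}\label{inversion}
We have $\Four^-\Four^+\M\cong\M(-N)[-2N]$.
\end{lem}
\begin{proof}
By base change and the projection formula,
$\Four^-\Four^+\M\cong p_{2!}(p_1^+\M\otimes\mathcal R)$. Here the coordinates
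are $(s,x,x')$, and $\mathcal R$ is the direct image with compact support of
$\cL((x-x')\cdot y)$ along the variable $y$. The stalks of $\mathcal R$ vanish
where $x\ne x'$, by a linear change of $y$ and the K\"unneth formula. On the
locus $x=x'$ it restricts to the constant complex $K(-N)[-2N]$. By localization,
$\mathcal R$ is the direct image of this restriction, and the lemma follows.
\end{proof}

\section{Weight filtration of an isocrystal with a conjugate}
Two sheaves $\G,\G'$ are \emph{conjugate} if $t_{\G'}=\overline{t_\G}$ at all
points. Equivalently, at each point their eigenvalues are complex conjugate via
$\iota$. An $\iota$-pure isocrystal $\E$ of weight $w$ has a conjugate after a
scalar extension, namely $\E^\vee$ with its Frobenius multiplied by
$\iota^{-1}(q^w)$. This section proves a converse.

\subsection{Positivity on the affine line}\label{positivity}
In this subsection $V\subset C$ are non-empty open subsets of $\A^1$. For a
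sheaf $\cH$ on $C$ with $t_\cH\ge0$, put
\[
 S_n(\cH):=\sum_{x\in C(k_n)}t_\cH(x),\qquad
 \gamma(\cH):=\limsup_{n\to\infty}\frac2n\log_qS_n(\cH).
\]

\begin{lem}\label{rankin}
Let $\cH\ne0$ be a sheaf on $C$ which is an isocrystal on $V$. Suppose that
$t_\cH\ge0$ and $H^0_c(C,\cH)=0$. Then the weights of all stalks of $\cH$ are
$\le\gamma(\cH)$, and $\gamma(\cH)-2$ is a weight of $\cH_y$ for every point $y$
of $V$.
\end{lem}
\begin{proof}
For $x\in C(k_n)$ we have $0\le\iota\mathrm{Tr}(F_x^m)\le S_{nm}$. Since
$\limsup_m|\iota\mathrm{Tr}(F_x^m)|^{1/m}$ is the largest absolute value of an
eigenvalue, the first claim follows. In particular $\gamma>-\infty$.

The series $\sum S_nT^n/n$ has radius of convergence $q^{-\gamma/2}$. Its
coefficients are non-negative, so they are dominated by those of its
exponential, which therefore has the same radius. By localization and
\ref{coh}(a), $H^i_c(C,\cH)$ vanishes for $i\ne1,2$, and
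$H^2_c(C,\cH)=H^2_c(V,\cH)$. The trace formula thus gives
\[
 \exp\Bigl(\sum_nS_n\frac{T^n}n\Bigr)=
 \frac{\iota\det(1-TF,H^1_c(C,\cH))}{\iota\det(1-TF,H^2_c(V,\cH))}.
\]
This function has a pole on its circle of convergence, so $\gamma$ is a weight
of $H^2_c(V,\cH)$. By \ref{coh}(b), that space is a quotient of $\cH_y(-1)$.
\end{proof}

\begin{cor}\label{semicont}
Let $\G,\G'$ be conjugate sheaves on $C$ which are isocrystals on $V$. Suppose
that $H^0_c(C,(\G\otimes\G')^{\otimes m})=0$ for all $m\ge1$, which is automatic
if $V=C$. Let $s(x)$ be the largest weight of $\G_x$, or $-\infty$ if $\G_x=0$.
Then $s(x)\le s(y)$ for all points $x$ of $C$ and $y$ of $V$.
\end{cor}
\begin{proof}
We may suppose $\G_x\ne0$. The sheaf $(\G\otimes\G')^{\otimes m}$ has trace
function $|t_\G|^{2m}$, so the lemma gives $2m\,s(x)\le2m\,s(y)+2$. Let $m$ tend
to infinity.
\end{proof}

\subsection{Construction of the filtration}
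We first show that a dominant constant eigenvalue comes from a quotient.

\begin{lem}\label{dominant}
Let $\cH$ be an isocrystal on a non-empty affine open $U\subset\A^d$, and let
$\varepsilon>0$. Suppose that at every point, $1$ is a simple eigenvalue and all
the other eigenvalues have weight $\le-\varepsilon$. Then, after shrinking $U$,
there is a non-zero morphism from $\cH$ to the trivial isocrystal.
\end{lem}
\begin{proof}
By \ref{coh}(b), it suffices to show that $1$ is an eigenvalue on
$H^{2d}_c(U,\cH)(d)$. This is clear for $d=0$.

Let $d=1$. The hypothesis gives
$\sum_{x\in U(k_n)}t_\cH(x)=q^n+O(q^{n(1-\delta)})$ for some $\delta>0$. This
sum also equals $\sum\beta^n-\sum\alpha^n$, where $\beta$ and $\alpha$ run over
the images under $\iota$ of the eigenvalues on $H^2_c$ and $H^1_c$. Compare the
poles of the two generating series at $T=1/q$: the number $q$ occurs once more
among the $\beta$ than among the $\alpha$. This proves the claim, without
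shrinking $U$.

Let $d>1$, and let $f\colon U\to\A^{d-1}$ be a coordinate projection. Choose a
non-empty affine open $Y\subset f(U)$ on which $f_!\cH$ is smooth, and replace
$U$ by $f^{-1}(Y)$. The isocrystal $\cH_1:=\uH^2(f_!\cH)(1)$ has fiber
$H^2_c(U_y,\cH)(1)$ at $y$. This fiber has the eigenvalue $1$, by the case
$d=1$. It is also a quotient of $\cH_x$ for any point $x$ above $y$, with $F_x$
acting as a power of $F_y$. Hence $\cH_1$ satisfies the hypothesis of the lemma.
By \ref{coh}(a) we have $H^{2d}_c(U,\cH)(d)=H^{2d-2}_c(Y,\cH_1)(d-1)$, and we
conclude by induction.
\end{proof}

\begin{thm}\label{filtration}
Let $\G,\G'$ be conjugate isocrystals on a smooth variety $U$ of pure dimension
$d$. After a scalar extension and restriction to a dense open subset, $\G$ has a
finite increasing filtration whose graded pieces are $\iota$-pure, of strictly
increasing weights.
\end{thm}
\begin{proof}
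\textbf{0)} After shrinking $U$, there is a finite \'etale morphism $g$ from $U$
to an affine open subset of $\A^d$, and $g_!\G$, $g_!\G'$ are conjugate
isocrystals. Since $\G$ is a direct summand of $g^+g_!\G$, a filtration of
$g_!\G$ induces one of $\G$. So we may suppose that $U$ is an affine open subset
of $\A^d$.
\medskip

\noindent\textbf{1)} After a scalar extension, any two given points of $U$ lie
on a line. Apply Corollary \ref{semicont} to $\bigwedge^a\G$ and
$\bigwedge^a\G'$ on the intersection of this line with $U$. It shows that the
sum of the $a$ largest weights of $\G$ is the same at both points. As $a$ is
arbitrary, the weights $w_1\ge\dots\ge w_r$ of $\G_x$, counted with
multiplicity, do not depend on $x$.
\medskip

\noindent\textbf{2)} Fix $a<r$ with $w_a>w_{a+1}$, and put $v=w_1+\dots+w_a$.
Over $\Qbar$, write $\G_x=G_x^+\oplus G_x^-$, where $G^+_x$ is the sum of the
generalized eigenspaces of weight $\ge w_a$ and $G_x^-$ is the sum of the
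others. Thus $\dim G_x^+=a$. After a scalar extension, let $\cP$ be
$\bigwedge^a\G'$ with its Frobenius multiplied by $\iota^{-1}(q^{-v})$.

For $x\in U(k_n)$, let $\alpha$ be the eigenvalue of $F_x$ on
$\bigwedge^aG_x^+$. The largest eigenvalue of $\bigwedge^a\G\otimes\cP$ at $x$
is $\iota\alpha\cdot\overline{\iota\alpha}\cdot q^{-nv}=1$. It is simple, and
all the others have weight $\le w_{a+1}-w_a<0$. After shrinking $U$, Lemma
\ref{dominant} gives a non-zero morphism $b$ from $\bigwedge^a\G\otimes\cP$ to
the trivial isocrystal. Each $b_x$ is non-zero and invariant under $F_x$. So it
kills every generalized eigenspace except that of $1$, and is non-zero on the
latter. That eigenspace has the form $\bigwedge^aG_x^+\otimes\ell_x$, where
$\ell_x$ is a line in $\cP_x$.
\medskip

\noindent\textbf{3)} Let $\G_a$ be the kernel of the morphism of isocrystals
\[
 \G\longrightarrow\Bigl(\textstyle\bigwedge^{a-1}\G\otimes\cP\Bigr)^\vee,
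 \qquad
 \xi\longmapsto\bigl(\eta\otimes\zeta\mapsto
 b((\xi\wedge\eta)\otimes\zeta)\bigr).
\]
Its fiber at $x$ is $G_x^-$. Indeed, if $\xi\in G_x^-$, then $\xi\wedge\eta$ has
no component in $\bigwedge^aG^+_x$, so $\xi$ lies in the kernel. If
$0\ne\xi\in G_x^+$, choose $\eta$ such that $\xi\wedge\eta$ spans
$\bigwedge^aG_x^+$, and $\zeta$ spanning $\ell_x$; then
$b_x((\xi\wedge\eta)\otimes\zeta)\ne0$.

As $a$ varies, the $\G_a$ are nested, because their fibers are. They form the
required filtration.
\end{proof}

\section{Direct images with compact support}\label{direct}

\subsection{Estimation of weights on the affine line}
In this subsection $j\colon U\to\A^1$ is a non-empty open subset.

\begin{thm}\label{curve}
If $\E$ is an $\iota$-pure isocrystal of weight $w$ on $U$, then the weights of
$H^1_c(U,\E)$ are $\le w+1$.
\end{thm}
\begin{proof}
\textbf{0)} Extend scalars so that $K$ contains $\pi$ and $\iota^{-1}(q^w)$. We
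may suppose that $\E$ is irreducible. If $\E$ is constant, localization shows
that $H^1_c(U,\E)$ is a quotient of $H^0_c(\A^1\setminus U,\E)$, which has
weight $w$. So suppose that $\E$ is not constant. Let $\E'$ be the twist of
$\E^\vee$ which is conjugate to $\E$. By \ref{coh}(b),
$H^2_c(U,\E)=H^2_c(U,\E')=0$.
\medskip

\noindent\textbf{1)} Take $e=0$ and $N=1$ in \ref{dwork}, and put
$\G:=\Four^+(j_!\E)[1]$ and $\G':=\Four^-(j_!\E')[1]$. Then
\[
 H^i(\G_y)=H^{i+1}_c(U,\E\otimes\cL(xy)),
\]
which vanishes for $i\ne0,1$. For $i=1$ it vanishes unless $\cL(-xy)$ is a
quotient of $\E$, Frobenius being forgotten. For distinct $y$ these rank one
objects are not isomorphic on $U$, because
$H^2_c(U,\cL(cx))=H^2_c(\A^1,\cL(cx))=0$ for $c\ne0$. So there are at most
$\mathrm{rk}\,\E$ exceptional values of $y$, and by 0) they are non-zero. The
same holds for $\G'$.

Hence $\G$ and $\G'$ are sheaves on an open $C\subset\A^1$ containing $0$, and
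$\G_0=H^1_c(U,\E)$. They are conjugate, since the trace formula gives
\[
 t_\G(y)=-\sum_{x\in U(k_n)}t_\E(x)\psi_n(xy)\qquad(y\in C(k_n)),
\]
and the conjugate formula for $\G'$.
\medskip

\noindent\textbf{2)} By the K\"unneth formula,
$H^0_c(C,(\G\otimes\G')^{\otimes m})$ is the group $H^{2m}_c$ of an isocrystal
on $C\times U^{2m}$. It vanishes by \ref{coh}(a). After a scalar extension,
choose a non-empty open $V\subset C$ on which $\G,\G'$ are isocrystals and $\G$
has the filtration of Theorem \ref{filtration}. By Corollary \ref{semicont}, the
weights of $\G_0$ are at most the largest weight $s$ of $\G|_V$. It remains to
show that $s\le w+1$, and we may suppose $\G|_V\neq0$.
\medskip

\noindent\textbf{3)} Let $\cQ$ be the graded piece of weight $s$. After a
further scalar extension it has a conjugate $\cQ'$. Since $\cQ\otimes\cQ'$ is
$\iota$-pure of weight $2s$, Lemma \ref{rankin}, applied on $V$, gives
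$\gamma(\cQ\otimes\cQ')=2s+2$.

The other graded pieces have weights $\le s-\varepsilon$ for some
$\varepsilon>0$. Thus $|t_\cQ|^2\le2|t_\G|^2+O(q^{n(s-\varepsilon)})$,
uniformly on $V(k_n)$. By Plancherel's identity for the group $k_n$,
\[
 \sum_{y\in V(k_n)}|t_\G(y)|^2\le q^n\sum_{x\in U(k_n)}|t_\E(x)|^2
 =O(q^{n(w+2)}).
\]
Therefore $S_n(\cQ\otimes\cQ')=O(q^{n(w+2)}+q^{n(s+1-\varepsilon)})$. We obtain
$s+1\le\max(w+2,\,s+1-\varepsilon)$, that is, $s\le w+1$.
\end{proof}

\begin{empt}\label{crew}
To descend to $K_0$ we quote two results of Crew. Let $\E$ be an isocrystal on
$U$, and suppose that the points $z$ of $\mathbb{P}^1\setminus U$ are rational.
Let $V_z$ be the space of horizontal sections of $\E$ over the Robba ring at
$z$.
\begin{itemize}
\item[(a)] There is an exact sequence
 $\bigoplus_zV_z\to H^1_c(U,\E)\to H^1_{\mathrm{rig}}(U,\E)$, compatible with
 Frobenius, and its last term is dual to $H^1_c(U,\E^\vee)(1)$
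 \cite[9.5]{Cre98}.
\item[(b)] The local monodromy filtration, whose definition does not involve
 $\iota$, induces a Frobenius-stable filtration of $V_z$. If $\E$ is
 $\iota$-pure of weight $w$, its $i$-th graded piece has weight $w+i$
 \cite[10.8]{Cre98}.
\end{itemize}
Crew assumes quasi-unipotence, which always holds by the $p$-adic local
monodromy theorem of Andr\'e, Kedlaya and Mebkhout (see \cite{Ked04}).
\end{empt}

\begin{cor}\label{balanced}
If $\E$ is pure, then the eigenvalues on $H^1_c(U,\E)$ are balanced.
\end{cor}
\begin{proof}
Extend scalars so that \ref{crew} applies, and let $w$ be the weight of $\E$.
For every $\tau\in\mathrm{Gal}(\Qbar/K_0)$, the isocrystal $\E$ is
$\iota\tau$-pure of weight $w$. Apply Theorem \ref{curve} to $\E$ and $\E^\vee$,
with $\iota\tau$ in place of $\iota$. It shows that the image of
$H^1_c\to H^1_{\mathrm{rig}}$ has $\iota\tau$-weight $w+1$. By \ref{crew}, an
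eigenvalue on the kernel has $\iota\tau$-weight $w+i$, with $i$ independent of
$\tau$.
\end{proof}

\begin{rem*}
If one allows a scalar extension in the definition of an $\iota$-mixed
isocrystal, as is usual with $\Qbar$-coefficients, then the word ``balanced''
can be deleted throughout. Lemma \ref{descent}, paragraph \ref{crew} and
Corollary \ref{balanced} are then unnecessary.
\end{rem*}

\subsection{The relative case}
Theorem \ref{filtration} now turns the estimate on fibers into mixedness over
the base.

\begin{thm}\label{shriek}
For every morphism $f\colon X\to Y$, we have
$f_!W_{\le w}(X)\subset W_{\le w}(Y)$.
\end{thm}
\begin{proof}
By Lemma \ref{formal} we may suppose that $Y$, and then $X$, is affine. Then $f$
is a closed immersion followed by projections with fiber $\A^1$. So it suffices
to treat the projection $f\colon Y\times\A^1\to Y$. By base change and
noetherian induction, it is enough to prove the assertion, for each given
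complex, over some non-empty open subset of $Y$. Thus we may take $Y$ smooth and
connected, and shrink it at will. By Lemma \ref{formal}(ii), we are reduced to
showing that $g_!\E\in W_{\le w}$. Here $g\colon S\to Y$ is the projection from
a smooth connected subvariety of $Y\times\A^1$, and $\E$ is pure of weight $w$.
We may suppose that $g_!\E$ is smooth.

If $S$ is not open, then after shrinking $Y$ the fibers of $g$ are finite. Over
a large enough field, the stalks of $g_!\E$ are sums of stalks of $\E$. So
$g_!\E$ is a pure isocrystal of weight $w$.

Suppose that $S$ is open. The isocrystal $R^i:=\uH^i(g_!\E)$ has fibers
$H^i_c(S_y,\E)$, so it vanishes for $i\ne1,2$. By \ref{coh}(b), $R^2$ is pure of
weight $w+2$. By Theorem \ref{curve} and Corollary \ref{balanced}, the
eigenvalues of $R^1$ are balanced and have weight $\le w+1$. It remains to see
that $R^1$ is mixed on a dense open subset, and for this we may extend scalars.

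Let $\E'$ be a conjugate of $\E$. After shrinking $Y$, define $R'^i$ from $\E'$
in the same way. By the trace formula, $t_{R^2}-t_{R^1}$ and $t_{R'^2}-t_{R'^1}$
are complex conjugate at all points. Using all powers of $F_y$, we see that the
eigenvalues of $R^2_y-R^1_y$, counted with signs, are conjugate to those of
$R'^2_y-R'^1_y$. On both sides the first term has weight $w+2$ and the second
has weights $\le w+1$, so nothing cancels. Hence $R^1$ and $R'^1$ are conjugate.
Theorem \ref{filtration} gives a filtration of $R^1$ with $\iota$-pure graded
pieces. These are pure, because their eigenvalues are balanced.
\end{proof}

\section{Duality and purity}\label{last}

\subsection{An extension theorem}
In the next statement, no mixedness is assumed along $Z$.

\begin{thm}\label{extension}
Let $i\colon Z\to X$ be a closed immersion with open complement $j$, and let
$\M\in D^{\ge0}(X)$. If $i^+\M\in D^{\le-1}(Z)$ and $j^+\M\in W_{\le w}$, then
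$\M\in W_{\le w}(X)$.
\end{thm}
\begin{proof}
\textbf{0)} By Lemma \ref{formal}(iii) we may suppose $\pi\in K$. By
\ref{tstr}(a), the condition on $i^+\M$ passes to closed subsets of $Z$. By
noetherian induction on $Z$, it therefore suffices to prove the theorem on some
open subset of $X$ which meets $Z$. So we may suppose that $X$ is affine, that
$Z$ is smooth and connected of dimension $e$, and that $i^+\M$ is smooth. By
\ref{isoc}, the stalks of $i^+\M$ then lie in degrees $<-e$.

By Noether normalization there are $e$ functions on $X$ which make $Z$ finite
over $\A^e$. Complete them to a closed immersion $X\to\A^e\times\A^N$, and
replace $\M$ by its direct image. Now $X=\A^e\times\A^N$, and $Z$ is finite over
$\A^e$. Consider the triangle
\[
 \Four^+(j_!j^+\M)\longrightarrow\Four^+\M\longrightarrow
 \Four^+(i_!i^+\M)\xrightarrow{+1}.
\]

\noindent\textbf{1)} The stalks of the third term lie in degrees $<-e$, because
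the fibers of $Z\to\A^e$ are finite.
\medskip

\noindent\textbf{2)} The stalks of the second term lie in degrees $\ge-e$. To
see this, take a point $(s,y)$, which we may suppose rational. The complement of
a hyperplane in an affine space is affine. So the localization triangle and
\ref{tstr}(a), (c) show that restriction to a hyperplane sends $D^{\ge a}$ to
$D^{\ge a-1}$. Applying this $e$ times gives
$\M|_{s\times\A^N}\in D^{\ge-e}$. By \ref{tstr}(c), (d),
\[
 H^n_c\bigl(\A^N,\M|_{s\times\A^N}\otimes\cL(x\cdot y)\bigr)=0
 \qquad\text{for }n<-e.
\]

\noindent\textbf{3)} By 1) and 2), the second arrow of the triangle is zero on
the cohomology of every stalk. So the first arrow is surjective there. By
Theorem \ref{shriek} and Lemma \ref{formal}(i), the functors $\Four^\pm$
preserve $W_{\le w}$, and the first term lies in $W_{\le w}$. Lemma
\ref{formal}(iv) now gives $\Four^+\M\in W_{\le w}$. Since the operation
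$(N)[2N]$ preserves $W_{\le w}$, Lemma \ref{inversion} gives
$\M\cong\Four^-\Four^+\M(N)[2N]\in W_{\le w}$.
\end{proof}

\begin{cor}\label{middle}
Let $u\colon S\to X$ be an immersion and $\M$ a module on $S$. If
$\M\in W_{\le w}$ and $\DD\M\in W_{\le-w}$, then $u_{!+}\M\in W_{\le w}$ and
$\DD u_{!+}\M\in W_{\le-w}$.
\end{cor}
\begin{proof}
Put $\N=u_{!+}\M$, and let $i$ be the inclusion of $Z:=\overline S\setminus S$.
Over $X\setminus Z$ the immersion $u$ is closed, so there $\N$ and $\DD\N$ agree
with $u_!\M$ and $u_!\DD\M$. The module $\N$ is a quotient of $\Ht^0u_!\M$. Since
$u_!$ and $i^+$ are right t-exact, $\Ht^0i^+\N$ is a quotient of
$\Ht^0(i^+u_!\M)=0$. Thus $i^+\N\in D^{\le-1}$, and Theorem \ref{extension}
applies to $\N$. As $\N$ is a submodule of $\Ht^0u_+\M$, its dual is a quotient
of $\Ht^0u_!\DD\M$. So the same argument applies to $\DD\N$.
\end{proof}

\subsection{Proof of the Main Theorem}
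It remains to compare the two notions of mixedness.

\begin{cor}\label{dual}
The functor $\DD$ preserves $W(X)$.
\end{cor}
\begin{proof}
We use induction on $\dim X$, the case of the empty variety being trivial. By
Lemma \ref{formal}(ii), it suffices to show that $\DD u_!\E\in W$, where
$u\colon S\to X$ is an immersion, $S$ is smooth and connected of dimension $d$,
and $\E$ is pure of some weight $v$. The module $\E[d]$ lies in $W_{\le v+d}$,
and its dual $\E^\vee(d)[d]$ lies in $W_{\le-v-d}$. By Corollary \ref{middle},
$\N:=u_{!+}(\E[d])$ and $\DD\N$ lie in $W$.

Let $i$ be the inclusion of $\overline S\setminus S$. The dual of the
localization triangle of $\N$ is
\[
 i_!\DD(i^+\N)\longrightarrow\DD\N\longrightarrow\DD(u_!\E[d])
 \xrightarrow{+1}.
\]
We have $i^+\N\in W$ and $\dim(\overline S\setminus S)<\dim X$, so the first
term lies in $W$ by induction. Since $W$ is stable under shifts and extensions,
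the third term lies in $W$ as well.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $K=K_0$. By Corollary \ref{dual} and \ref{ACdef},
\[
 D_{\mathrm m}=W,\qquad D_{\le w}=W_{\le w},\qquad
 D_{\ge w}=\DD(D_{\le-w}).
\]
This proves the assertions about $\DD$. By Theorem \ref{shriek} and Lemma
\ref{formal}(i), the functors $f_!$ and $f^+$ preserve $D_{\le w}$, and
$D_{\le w}\otimes D_{\le w'}\subset D_{\le w+w'}$. Dualizing gives the bounds
for $f_+$, $f^!$ and $\widetilde\otimes$. Every object of $D_{\mathrm m}$ lies
in some $D_{\le w}$ and in some $D_{\ge w'}$, so all these functors preserve
$D_{\mathrm m}$. This proves (i).

A module $\M$ is $\iota$-pure of weight $w$ when it lies in
$D_{\le w}\cap D_{\ge w}$, that is, when $\M\in W_{\le w}$ and
$\DD\M\in W_{\le-w}$. So (ii) is Corollary \ref{middle}.
\end{proof}

\begin{thebibliography}{Ked06b}
\footnotesize

\bibitem[Abe14]{Abe14} T.~Abe, Explicit calculation of Frobenius isomorphisms
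and Poincar\'e duality in the theory of arithmetic $\D$-modules, \emph{Rend.
Semin. Mat. Univ. Padova} \textbf{131} (2014), 89--149.

\bibitem[Abe18]{Abe18} T.~Abe, Langlands correspondence for isocrystals and the
existence of crystalline companions for curves, \emph{J. Amer. Math. Soc.}
\textbf{31} (2018), 921--1057.

\bibitem[AC18]{AC} T.~Abe and D.~Caro, Theory of weights in $p$-adic
cohomology, \emph{Amer. J. Math.} \textbf{140} (2018), 879--975;
arXiv:1303.0662.

\bibitem[AE19]{AE} T.~Abe and H.~Esnault, A Lefschetz theorem for
overconvergent isocrystals with Frobenius structure, \emph{Ann. Sci. \'Ec.
Norm. Sup\'er.} \textbf{52} (2019), 1243--1264.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux
pervers, \emph{Ast\'erisque} \textbf{100} (1982), 5--171.

\bibitem[Ber84]{Ber84} P.~Berthelot, Cohomologie rigide et th\'eorie de Dwork:
le cas des sommes exponentielles, \emph{Ast\'erisque} \textbf{119--120} (1984),
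17--49.

\bibitem[Ber02]{Ber02} P.~Berthelot, Introduction \`a la th\'eorie
arithm\'etique des $\D$-modules, \emph{Ast\'erisque} \textbf{279} (2002),
1--80.

\bibitem[Car06]{Car06} D.~Caro, D\'evissages des $F$-complexes de $\D$-modules
arithm\'etiques en $F$-isocristaux surconvergents, \emph{Invent. Math.}
\textbf{166} (2006), 397--456.

\bibitem[Car07]{Car07} D.~Caro, Overconvergent $F$-isocrystals and differential
overcoherence, \emph{Invent. Math.} \textbf{170} (2007), 507--539.

\bibitem[Car15]{Car15} D.~Caro, Sur la stabilit\'e par produit tensoriel de
complexes de $\D$-modules arithm\'etiques, \emph{Manuscripta Math.}
\textbf{147} (2015), 1--41.

\bibitem[CT12]{CT} D.~Caro and N.~Tsuzuki, Overholonomicity of overconvergent
$F$-isocrystals over smooth varieties, \emph{Ann. of Math.} \textbf{176}
(2012), 747--813.

\bibitem[Cre98]{Cre98} R.~Crew, Finiteness theorems for the cohomology of an
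overconvergent isocrystal on a curve, \emph{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{31} (1998), 717--763.

\bibitem[Del80]{Del80} P.~Deligne, La conjecture de Weil. II, \emph{Publ. Math.
IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[\'ELS93]{ELS} J.-Y.~\'Etesse and B.~Le~Stum, Fonctions $L$ associ\'ees
aux $F$-isocristaux surconvergents. I, \emph{Math. Ann.} \textbf{296} (1993),
557--576.

\bibitem[Kat79]{Kat79} N.~Katz, Slope filtration of $F$-crystals,
\emph{Ast\'erisque} \textbf{63} (1979), 113--163.

\bibitem[Kat15]{Kat15} N.~Katz, A note on Riemann hypothesis for curves and
hypersurfaces over finite fields, \emph{Int. Math. Res. Not.} (2015), no.~9,
2328--2341.

\bibitem[Ked04]{Ked04} K.~Kedlaya, A $p$-adic local monodromy theorem,
\emph{Ann. of Math.} \textbf{160} (2004), 93--184.

\bibitem[Ked06a]{Ked06a} K.~Kedlaya, Finiteness of rigid cohomology with
coefficients, \emph{Duke Math. J.} \textbf{134} (2006), 15--97.

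\bibitem[Ked06b]{Ked06b} K.~Kedlaya, Fourier transforms and $p$-adic
`Weil II', \emph{Compos. Math.} \textbf{142} (2006), 1426--1450. Section
numbers refer to arXiv:math/0210149.

\bibitem[KW01]{KW} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse
sheaves and $l$'adic Fourier transform}, Springer, 2001.

\bibitem[Lau87]{Lau87} G.~Laumon, Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil, \emph{Publ. Math. IH\'ES}
\textbf{65} (1987), 131--210.

\bibitem[NH97]{NH97} C.~Noot-Huyghe, $\D^\dagger$-affinit\'e de l'espace
projectif, \emph{Compositio Math.} \textbf{108} (1997), 277--318.

\bibitem[Vir00]{Vir00} A.~Virrion, Dualit\'e locale et holonomie pour les
$\D$-modules arithm\'etiques, \emph{Bull. Soc. Math. France} \textbf{128}
(2000), 1--68.

\bibitem[Zha26]{Zha26} D.~Zhang, On an elementary proof of Weil II,
arXiv:2611.30749 (2026).

\end{thebibliography}

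\end{document}
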